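\documentclass[abstracton, paper=a4, fontsize=11pt, DIV=12]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,bm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lin}{\mathrm{lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large Screening of velocity fluctuations in the sedimentation\\[1mm] of a stratified suspension}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $N$ inertialess particles that settle in a Stokes fluid and interact through mollified Stokeslets. For independent positions, their velocity fluctuations grow like the square root of the size of the system. This is the Caflisch--Luke paradox. We prove that, in the presence of a weak stable density gradient, the deterministic dynamics creates correlations which screen these fluctuations. Up to times that are a power of $N$, the fluctuations decay like $t^{-1/4}$ and do not depend on the size of the system. Screening occurs if and only if the gradient is large compared to $N^{-1/2}$. For velocities measured relative to a local mean, the result reaches the screening length predicted in the physics literature.
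\end{abstract}

\section{Introduction}

We consider $N$ identical particles without inertia that settle under gravity in a Stokes fluid. In a dilute suspension, each particle moves with the Stokes velocity of an isolated sphere plus the flow generated by the other particles. We work in the frame that falls with the Stokes velocity. In this frame, we follow a horizontally periodic layer of the suspension, which we close by two stress-free planes.

Let
\[
\Omega := (\IR/\IZ)^2\times(0,1), \qquad \IT := (\IR/\IZ)^2\times(\IR/2\IZ).
\]
We write $x=(x_h,x_3)$, $\bar x=(x_h,-x_3)$ and $g=-e_3$. The positions $X=(X_1,\dots,X_N)\in\Omega^N$ evolve by
\begin{equation}\label{eq:particles}
\dot X_i=\frac1N\sum_{j\ne i}K(X_i,X_j),
\end{equation}
where $K(\cdot,y)$ is the solution with mean zero to
\[
-\Delta K+\nabla p=g\,e^{R^2\Delta}(\delta_y-\delta_{\bar y}),\qquad \dv K=0\qquad\text{in }\IT .
\]
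The mirror force at $\bar y$ enforces the conditions on the two planes. The heat kernel accounts for the particle radius $R$, as in the force-coupling method \cite{MP01}. Up to numerical factors, $NR^3$ is the volume fraction and $NR$ is the interaction strength called $\gamma$ in \cite{Hof18b}. The only randomness lies in the initial positions. They are independent, with the stably stratified density
\[
\bar\rho(x):=1+\beta\left(\tfrac12-x_3\right),\qquad 0\le\beta\le1 .
\]
We denote the empirical measure, its fluctuation and the velocity field by
\[
\mu:=\frac1N\sum_i\delta_{X_i},\qquad \sigma:=\mu-\bar\rho,\qquad u:=\int_\Omega K(\cdot,y)\dd\mu(y).
\]

On bounded time intervals, dilute suspensions are described by the transport-Stokes system. It has been derived from the microscopic dynamics in \cite{Hof18a}, \cite{Mec19} and \cite{HS21}, and H\"ofer \cite{Hof18b} obtained it as the inertialess limit of the Vlasov-Stokes equations. The density $\bar\rho$ is a steady state of this system with the fluid at rest, see \cite{DGL25} for its stability in a channel. The velocities in \eqref{eq:particles} are therefore pure fluctuations, on which the macroscopic equation gives no information.

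Caflisch and Luke \cite{CL85} observed that these fluctuations are of order $N^{-1/2}$ for independent positions. In physical units, this grows like the square root of the size of the container. Experiments show a saturation instead \cite{NG95}, \cite{SHC97}, so the dynamics is expected to create long-range correlations. Mechanisms for this were proposed in \cite{Hin88} and \cite{KS91}. Luke \cite{Luk00} showed on the continuum level that a stable stratification damps the fluctuations. Scaling arguments, simulations and experiments in \cite{TMC02} and \cite{MTW04} led to the prediction that the damping proceeds down to the length
\[
\ell_*:=(\beta^2N)^{-1/5}.
\]
We refer to \cite{GH11} for a review, including the debate on the role of stratification in the various experiments.

The rigorous results concern a prescribed law of the positions. Gloria \cite{Glo21}, for a scalar model, and Duerinckx and Gloria \cite{DG22} proved that the fluctuations stay bounded if this law is suitably hyperuniform, see also \cite{DG26} for the mean settling speed. To our knowledge, it has not been proved for any particle dynamics of sedimentation that screening develops from independent initial positions.

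\subsection{Main result}

Fix a smooth, radial, nonincreasing function $\chi$ on $\IR^3$ with $\chi(k)=1$ for $|k|\le1$ and $\chi(k)=0$ for $|k|\ge2$, and let $\psi(k):=\chi(k)-\chi(2k)$. We extend $\sigma$ to a measure on $\IT$ that is odd in $x_3$, and we write $n(D)$ for the Fourier multiplier on $\IT$ with symbol $n$. Thus, $\chi(dD)u$ is the local mean of $u$ in a window of size $d$. We measure the velocity fluctuations by
\[
\cV_d(t):=\frac1N\sum_i\big|\dot X_i(t)-(\chi(dD)u)(t,X_i(t))\big|,\qquad 0<d\le1 .
\]
Since $\chi(D)u=0$, the quantity $\cV_1$ is the mean deviation of the particle velocities from the Stokes velocity. For independent positions, $\cV_d$ is of order $\sqrt{d/N}$, and the density fluctuation $\psi(dD)\sigma$ at the scale $d$ is of order $(Nd^3)^{-1/2}$. Our main result shows that the dynamics replaces $d$ by a screening length $\ell$.

\begin{theorem}\label{th:main}
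There are absolute constants $\beta_0,c,C>0$ with the following property. Let $0<\beta\le\beta_0$, $0<R\le N^{-1/3}$ and $t>0$. Set
\[
\tau:=\beta t,\qquad \ell:=\tau^{-1/2},
\]
and assume $1\le\tau\le c(NR)^{2/5}$. Then each of the following assertions holds with probability at least $1-C\exp(-c\tau^{1/4})$.
\begin{enumerate}[label=(\roman*)]
\item If $\ell\le d\le1$ and
\begin{equation}\label{eq:range}
\tau^{5/2}\min\big\{(d/\ell)^4,\ \tau\log^3(2\tau)\big\}\le c\,\beta^2N,
\end{equation}
then
\[
c\sqrt{\frac\ell N}\le\cV_d(t)\le C\sqrt{\frac\ell N}.
\]
\item If $\ell\le d\le\sqrt\ell$ and $\tau^{5/2}(d/\ell)^7\le\beta^2N$, then
\[
\|\psi(dD)\sigma(t)\|_{L^1(\Omega)}\le C\,\frac\ell d\,\frac1{\sqrt{Nd^3}} .
\]
\end{enumerate}
\end{theorem}

The gradient cannot be weaker than this theorem requires.

\begin{theorem}\label{th:noScreening}
For all $0\le\beta\le1$, $0<R\le1$, $t\ge0$ and $\delta>0$,
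\[
\IP\Big(\cV_1(t)\le\frac\delta{\sqrt N}\Big)\le Ce^{\beta^2N/24}\big(\delta+N^{-1/4}\big)^{1/2}.
\]
\end{theorem}

Consider a sequence of systems with $\beta\le\beta_0$, $R\le N^{-1/3}$ and $NR\to\infty$. By the two theorems, there are times $t_N$ with $\sqrt N\,\cV_1(t_N)\to0$ in probability if and only if $\beta\sqrt N\to\infty$.

To return to physical units, let $L$ be the height of the layer, $n$ the number density, $b=\beta/L$ the relative density gradient, $F$ the effective weight of a particle and $\eta$ the viscosity. At the physical time $T$, part (i) states that the fluctuations are of order
\[
\frac F\eta\sqrt{n\xi}\quad\text{instead of}\quad\frac F\eta\sqrt{nL},\qquad\text{where}\quad \xi=\ell L=\Big(\frac\eta{nbFT}\Big)^{1/2}.
\]
The size of the system has dropped out. Part (ii) shows the correlations behind this: at the scale $d\gg\ell$, the squared density fluctuations are smaller than for independent points by the factor $(\ell/d)^2$. In this range of scales, the dynamics thus produces hyperuniformity.

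If $d$ is any fixed multiple of $\ell$, condition \eqref{eq:range} reads $\ell\ge C\ell_*$. This is the full range predicted in \cite{TMC02} and \cite{MTW04}, however large $1/\ell_*$ is. The additional restriction $\tau\le c(NR)^{2/5}$ is then void for $\beta^2\le R$. For $d=1$, we reach $\tau\approx(\beta^2N)^{2/7}$ up to a logarithm, which falls short of the predicted $(\beta^2N)^{2/5}$. We do not treat the plateau that is expected after the time $\tau\approx(\beta^2N)^{2/5}$. The model \eqref{eq:particles} is also an idealization. It ignores excluded volume and many-body interactions, and it describes neither the sediment nor the front below the clear fluid.

\subsection{Idea of the proof}

Linearizing the dynamics around $\bar\rho$ gives the equation of \cite{Luk00}. Its solution is
\begin{equation}\label{eq:linear}
\sigma^\lin:=e^{-\tau a(D)}\sigma(0),\qquad a(k):=e^{-R^2|k|^2}\frac{|k_h|^2}{|k|^4}.
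\end{equation}
Modes with $|k|\ll\sqrt\tau$ are damped unless $k$ is almost vertical, and this explains the length $\ell$. The difficulty is to justify \eqref{eq:linear} for times that are a power of $N$. A Gronwall argument only reaches logarithmic times, and one cannot expect to control individual trajectories much longer.

We control the law of the particles instead. The flow \eqref{eq:particles} preserves volume, so the density of this law with respect to the initial one is explicit. Its logarithm $H$ is a weighted sum of vertical displacements, as in the work relation of Jarzynski \cite{Jar97}. Let $M$ be a large multiple of $\sqrt\tau$. As long as $H\le M^3$, every property which fails for independent particles with probability $e^{-2M^3}$ still holds with high probability.

The key observation is that this bound sustains itself. In $\frac{\mathrm dH}{\mathrm d\tau}$, the frequencies below $M$ contribute minus the viscous dissipation, up to a self-interaction of order $M$. The frequencies above $M$ contribute a degenerate $U$-statistic, which is of order $M$ outside an event of the required probability. Hence $H\le CM\tau<M^3$, without any exponential loss. Since $H$ is unlikely to be very negative, we also obtain a bound on the dissipation. Relative entropy arguments of this kind go back to Yau \cite{Yau91}, and their combination with large deviations of pair sums to Jabin and Wang \cite{JW18}. For a different approach to long times near stable states, see \cite{CR07}.

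These estimates do not exclude that large eddies sweep the fluctuations over distances much longer than $\ell$. We therefore compare with \eqref{eq:linear} along the flow of the coarse-grained velocity. The error is then a commutator as in \cite{DL89}, whose $L^1$-norm is controlled by the dissipation.

\subsection{Plan of the paper}

In Section 2, we derive the equations for $\sigma$ and $H$, and we prove Theorem \ref{th:noScreening}.

In Section 3, we prove concentration estimates for independent particles and propagate them up to polynomial times.

In Section 4.1, we study the linearized equation. In Section 4.2, we compare it with the particle system. In Section 4.3, we complete the proof of Theorem \ref{th:main}.

\section{Basic properties of the particle system}

Throughout the paper, $C$ and $c$ are positive absolute constants that may change from line to line. We write $\|\cdot\|_q$ for the norm in $L^q(\IT)$, and $|y|$ for the distance of $y\in\IT$ to the origin. The frequencies are $k\in(2\pi\IZ)^2\times\pi\IZ$, and a trigonometric polynomial has degree at most $M$ if its frequencies satisfy $|k|\le M$. The multiplier $n(D)$ is the convolution with $\check n(x):=\frac12\sum_kn(k)e^{ik\cdot x}$. By Poisson summation, $\check n$ is the periodization of the inverse Fourier transform of $n$ on $\IR^3$. In particular, $\chi(D/M)$ and $\psi(D/M)$ are bounded on $L^1$ and $L^\infty$, uniformly in $M$.

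\subsection{The equation for the fluctuations}

We define
\[
s(k):=\frac{(k_3k_h,-|k_h|^2)}{|k|^4},\qquad s(0):=0,\qquad s_R(k):=e^{-R^2|k|^2}s(k).
\]
Then $K(x,y)=\check s_R(x-y)-\check s_R(x-\bar y)$. Since $s(k)=0$ for $k_h=0$,
\begin{equation}\label{eq:centered}
\int_\Omega K(x,y)\bar\rho(y)\dd y=0,\qquad\int_\Omega K(x,y)\dd x=0 .
\end{equation}
Hence $u=s_R(D)\sigma$ and $u_3=-a(D)\sigma$. Moreover, $K(\bar x,y)=\overline{K(x,y)}$, where the bar always denotes the reflection. Thus $K_3(\cdot,y)$ vanishes on $\partial\Omega$. The right-hand side of \eqref{eq:particles} is therefore a smooth, divergence-free vector field that is tangent to the boundary of $\Omega^N$. Its flow is global and preserves the Lebesgue measure.

For a continuous function $h$ on $\overline\Omega\times\overline\Omega$, we set
\[
\cU[h]:=N\int_\Omega\int_\Omega h(x,y)\dd\sigma(x)\dd\sigma(y)-\frac1N\sum_ih(X_i,X_i).
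\]
In expressions such as $\cU[\Psi\cdot K]$, the factor $\Psi$ is evaluated at the first variable. For a vector field $\Psi$ on $\IT$, let $\Psi^\sharp(x):=\Psi(x)-\overline{\Psi(\bar x)}$.

\begin{lemma}\label{lem:equation}
Define the vector measure $J$ on $\IT$ by $\langle J,\Psi\rangle:=N^{-1}\cU[\Psi^\sharp\cdot K]$. Then
\[
\partial_t\sigma+\dv J=-\beta a(D)\sigma\qquad\text{in }\IT .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(\IT)$ and $\varphi^o(x):=\varphi(x)-\varphi(\bar x)$, so that $\nabla\varphi^o=(\nabla\varphi)^\sharp$. By \eqref{eq:particles} and \eqref{eq:centered},
\[
\frac{\mathrm d}{\mathrm dt}\int_\IT\varphi\dd\sigma=\frac1{N^2}\sum_{i\ne j}\nabla\varphi^o(X_i)\cdot K(X_i,X_j)=\langle J,\nabla\varphi\rangle+\int_\Omega\nabla\varphi^o\cdot u\,\bar\rho\dd x .
\]
An integration by parts shows that the last term is $\beta\int_\Omega\varphi^ou_3\dd x=\beta\int_\IT\varphi u_3\dd x$.
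\end{proof}

\subsection{Evolution of the law of the particles}

Let $F_0:=\bar\rho^{\otimes N}$, and let $w:=1/\bar\rho$, extended to an even Lipschitz function on $\IT$. We define
\[
H(t):=\log F_0(X(0))-\log F_0(X(t)).
\]

\begin{lemma}\label{lem:Liouville}
We have $\dot H=\beta\,\cU[wK_3]$. Moreover, for all measurable $G\ge0$,
\begin{equation}\label{eq:Liouville}
\IE\big[e^{-H(t)}G(X(t))\big]=\IE\big[G(X(0))\big].
\end{equation}
\end{lemma}

\begin{proof}
Differentiating gives $\dot H=\frac\beta N\sum_{i\ne j}w(X_i)K_3(X_i,X_j)$. By \eqref{eq:centered}, the integral of $wK_3$ against $\bar\rho$ in either variable vanishes, so this equals $\beta\,\cU[wK_3]$. The left-hand side of \eqref{eq:Liouville} is the integral of $(F_0G)(X(t))$ over the initial positions, and the flow preserves the Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:noScreening}]
The $L^2$-norm of the density of $X(t)$ is constant in time, and $\int F_0^2=(1+\beta^2/12)^N$. Thus
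\[
\IP(X(t)\in E)\le e^{\beta^2N/24}|E|^{1/2}
\]
for all measurable $E\subset\Omega^N$. It remains to show that $\cV_1\le\delta/\sqrt N$ has probability at most $C(\delta+N^{-1/4})$ for independent, uniformly distributed positions. We may assume $N\ge2$.

Let $f(x):=\cos(2\pi x_1)\sin(\pi x_3)$ and $a_0:=a(2\pi,0,\pi)\ge c$. The kernel
\[
h(x,y):=f(x)K_3(x,y)+a_0f(y)
\]
has mean zero in each variable, and its $L^2$-norm is bounded uniformly in $R$. Moreover,
\[
\cV_1\ge\Big|\frac1N\sum_if(X_i)\dot X_i\cdot e_3\Big|=\Big|a_0\frac{N-1}{N^2}\sum_jf(X_j)-\frac1{N^2}\sum_{i\ne j}h(X_i,X_j)\Big| .
\]
The last term has second moment at most $CN^{-2}$. Hence it exceeds $N^{-3/4}$ in modulus with probability at most $CN^{-1/2}$. The Berry--Esseen theorem, applied to the first sum, finishes the proof.
\end{proof}

\section{Uniform estimates on $\bm\sigma$ and $\bm u$}

From now on, $\beta>0$, $R\le N^{-1/3}$, and $M\ge1$ is a parameter with $M^5\le NR$. In particular,
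\begin{equation}\label{eq:M}
M\le N^{2/15},\qquad RM\le1 .
\end{equation}
We set
\[
P:=\chi(D/M),\qquad v:=s(D)P\sigma,\qquad n_*(k):=\min\{1,M^2/|k|^2\}.
\]
We split $K=K^<+K^>$, where $K^<$ is defined like $K$, but with the symbol $\chi(k/M)s(k)$. Thus $v=\int_\Omega K^<(\cdot,y)\dd\mu(y)$. By \eqref{eq:M}, the symbol of $K^>$ is bounded by $CM^{-2}n_*$. Summing over the frequencies yields
\begin{equation}\label{eq:kernels}
\begin{gathered}
|K^<|\le CM,\qquad|K^>|\le\frac CR,\qquad\|K^>\|_{L^2\to L^2}\le CM^{-2},\\
\sup_x\|K^>(x,\cdot)\|_{L^2(\Omega)}+\sup_y\|K^>(\cdot,y)\|_{L^2(\Omega)}\le CM^{-1/2},
\end{gathered}
\end{equation}
where $\|\cdot\|_{L^2\to L^2}$ is the norm of the integral operator.

\subsection{Estimates for independent particles}

In this subsection, the $X_i$ are independent with density $\bar\rho$. We use the following known inequalities, in which $q\ge1$.

\begin{enumerate}[label=(\Alph*)]
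\item\label{it:Talagrand} Talagrand's inequality, see \cite{Bou02}. Let $S:=\sup_f|\int_\Omega f\dd\sigma|$ for a countable class of functions with $|f|\le b$ and $\int_\Omega f^2\bar\rho\le\varsigma^2$. With probability at least $1-e^{-q}$,
\[
S\le C\big(\IE S+\varsigma\sqrt{q/N}+bq/N\big).
\]
For a single function, this is Bernstein's inequality, and the term $\IE S$ can be omitted.

\item\label{it:GLZ} The inequality of Gin\'e, Lata\l a and Zinn \cite{GLZ00}, see also \cite[Section 3.4]{GN16}. Let $h$ be a bounded kernel whose integral against $\bar\rho$ in either variable vanishes. Let $h_*$ bound the $L^2$-norms of all the functions $h(x,\cdot)$ and $h(\cdot,y)$. With probability at least $1-Ce^{-q}$,
\[
\Big|\frac1N\sum_{i\ne j}h(X_i,X_j)\Big|\le C\Big(\|h\|_{L^2}\sqrt q+\|h\|_{L^2\to L^2}\,q+\frac{h_*q^{3/2}}{\sqrt N}+\frac{\|h\|_{L^\infty}q^2}N\Big).
\]

\item\label{it:decoupling} The decoupling inequality \cite{dlPM95}. If $X'$ is an independent copy of $X$, and the kernels $h_{ij}$ take values in a Banach space, then for all $z>0$
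\[
\IP\Big(\Big\|\sum_{i\ne j}h_{ij}(X_i,X_j)\Big\|\ge z\Big)\le C\,\IP\Big(C\Big\|\sum_{i\ne j}h_{ij}(X_i',X_j)\Big\|\ge z\Big).
\]

\item\label{it:McDiarmid} The bounded differences inequality \cite{McD89}. If $Z(X)$ changes by at most $b$ when one particle is moved, then $\IP(|Z-\IE Z|\ge z)\le2\exp(-2z^2/(Nb^2))$.
\end{enumerate}

For any configuration $X\in\Omega^N$, let $\Xi=\Xi(X)$ be the smallest number such that
\begin{align}
\|n_*(D)\sigma\|_2^2&\le\Xi\,\frac{M^3}N,\label{eq:Xi1}\\
\Big|\int_\Omega(1-P)(wf)\dd\sigma\Big|^2&\le\Xi\,\frac MN\|\nabla f\|_2^2,\label{eq:Xi2}\\
\big|\cU[\Psi\cdot K^>]\big|&\le\Xi\,M\|\Psi\|_\infty.\label{eq:Xi3}
\end{align}
Here $f$ ranges over the real trigonometric polynomials of degree at most $2M$ that are odd in $x_3$. The field $\Psi$ is either $we_3$ or a real trigonometric polynomial of degree at most $4M$. By Plancherel's theorem, \eqref{eq:Xi1} implies
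\begin{equation}\label{eq:XiConsequence}
M^{-2}\|\chi(D/4M)\sigma\|_2+\|u-v\|_2+\|(1-P)u\|_2\le C\sqrt{\frac\Xi{NM}} .
\end{equation}

\begin{lemma}\label{lem:Xi}
For all $\lambda\ge1$, we have $\IP(\Xi\ge C\lambda^2)\le Ce^{-\lambda M^3}$. In particular, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:XiTail}
\IP(\Xi>C_0)+\IE(\Xi-C_0)_+\le e^{-3M^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be a linear map from a separable Hilbert space to $C(\overline\Omega)$ with
\[
\|Tf\|_{L^2}\le C\|f\|,\qquad\|Tf\|_{L^\infty}\le CM^{3/2}\|f\| .
\]
Then $Tf(x)=(f,T_x)$ for vectors $T_x$ with $\|T_x\|\le CM^{3/2}$. Hence $S:=\sup_{\|f\|\le1}|\int_\Omega Tf\dd\sigma|$ equals $\|\int_\Omega T_x\dd\sigma(x)\|$, and $\IE S^2\le CM^3/N$. We apply \ref{it:Talagrand} with $q=\lambda M^3$. Since $M^6\le N$, we get $S^2\le C\lambda^2M^3/N$ with probability at least $1-e^{-\lambda M^3}$.

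For \eqref{eq:Xi1}, we take $Tf=n_*(D)f$ on the odd functions in $L^2(\IT)$, using $\sum_kn_*^2\le CM^3$. For \eqref{eq:Xi2}, we take $Tf=M(1-P)(wf)$ and the norm $\|\nabla f\|_2$. This map is admissible because
\[
\|Tf\|_2\le\|\nabla(wf)\|_2\le C\|\nabla f\|_2,\qquad\|Tf\|_\infty\le CM\|f\|_\infty\le CM^{3/2}\|\nabla f\|_2 .
\]

We turn to \eqref{eq:Xi3}. Fix $\Psi$ with $\|\Psi\|_\infty\le1$ and let $h:=\Psi\cdot K^>$. Let $h_1(x)$ and $h_2(y)$ be the integrals of $h$ against $\bar\rho$ in the other variable, and let $h_0$ be the integral in both variables. With $h^c:=h-h_1(x)-h_2(y)+h_0$, we have
\[
\cU[h]=\frac1N\sum_{i\ne j}h^c(X_i,X_j)-\int_\Omega(h_1+h_2)\dd\mu+h_0 .
\]
By \eqref{eq:kernels}, the last two terms are bounded by $C$, and $h^c$ satisfies the same bounds as $K^>$. Thus \ref{it:GLZ} with $q=\lambda'M^3$, $\lambda'\ge1$, yields
\[
|\cU[h]|\le C\lambda'^2\Big(M+\frac{M^4}{\sqrt N}+\frac{M^6}{NR}\Big)\le C\lambda'^2M
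\]
with probability at least $1-Ce^{-\lambda'M^3}$. The polynomials $\Psi$ form a space of dimension at most $CM^3$. Its unit ball with respect to $\|\cdot\|_\infty$ therefore has a $\frac12$-net with at most $e^{CM^3}$ elements. Since $\cU$ is linear, the supremum over the ball is at most twice the maximum over the net. A union bound with $\lambda'=\lambda+C$ proves the first assertion, and \eqref{eq:XiTail} follows by integration in $\lambda$.
\end{proof}

The next lemma will allow us to pass from the velocity field to the particle velocities. We write
\[
V_i^>:=\frac1N\sum_{j\ne i}K^>(X_i,X_j),
\]
and we denote by $\mathcal E$ the space of real trigonometric polynomials $f\colon\IT\to\IR^3$ of degree at most $2M$ with $f(\bar x)=\overline{f(x)}$.

\begin{lemma}\label{lem:sampling}
If $M$ exceeds an absolute constant, then with probability at least $1-e^{-2M^3}$,
\begin{equation}\label{eq:sampling}
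\frac1N\sum_i|V_i^>|\le\frac C{\sqrt{NM}},\qquad c\|f\|_1\le\int_\Omega|f|\dd\mu\le C\|f\|_1\quad\text{for all }f\in\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\lambda M^3$, where $\lambda$ is a sufficiently large absolute constant. Each of the following estimates holds outside an event of probability at most $Ce^{-q}$.

Let $U:=u-v=\int_\Omega K^>(\cdot,y)\dd\sigma(y)$. We apply \ref{it:decoupling} in $\ell^1(\{1,\dots,N\};\IR^3)$. For the first estimate, it then suffices to bound
\[
\frac1N\sum_i|U(X_i')|+\frac1{N^2}\sum_i|K^>(X_i',X_i)| .
\]
By \eqref{eq:kernels} and Bernstein's inequality for the independent pairs $(X_i',X_i)$, the second term is at most $CN^{-1}(1+q/(NR))\le C/N$. Lemma \ref{lem:Xi} and \eqref{eq:XiConsequence} give $\|U\|_2\le C(NM)^{-1/2}$. Next, $\|\nabla U\|_\infty\le CR^{-2}\le CN^2$. Applying Bernstein's inequality with $q+C\log N$ in place of $q$ at all points of a grid of mesh size $N^{-2}$, we find $\|U\|_\infty\le C\log N$. Finally, Bernstein's inequality conditionally on $X$ and \eqref{eq:M} yield
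\[
\frac1N\sum_i|U(X_i')|\le C\|U\|_2+C\frac{M^3\log N}N\le\frac C{\sqrt{NM}} .
\]

For the second estimate, we equip $\mathcal E$ with the norm $\int_\Omega|f|\bar\rho\dd x$, which is comparable to $\|f\|_1$. If $f$ has norm one, then $\|f\|_\infty\le CM^3$ and $\|f\|_2^2\le CM^3$. Bernstein's inequality and \eqref{eq:M} show
\[
\Big|\int_\Omega|f|\dd\mu-1\Big|\le\frac{CM^3}{\sqrt N}\le CM^{-3/4}\le\frac18 .
\]
We take a union bound over a $\frac18$-net of the unit sphere with at most $e^{CM^3}$ elements. Since $f\mapsto\int_\Omega|f|\dd\mu$ is a seminorm, it then lies between $\frac12$ and $2$ on the whole sphere.
\end{proof}

\subsection{Estimate for the entropy production}

The following estimate is deterministic. It is the place where the stability of the stratification enters, through the sign in Lemma \ref{lem:Liouville}.

\begin{lemma}\label{lem:production}
There are absolute constants $\beta_0$ and $C_1$ such that for $\beta\le\beta_0$ and all $X\in\Omega^N$
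\[
\cU[wK_3]\le-\frac N8\|\nabla v\|_2^2+C_1(1+\Xi)M .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kernels} and \eqref{eq:Xi3},
\[
\cU[wK_3]\le N\int_\Omega wv_3\dd\sigma+C(1+\Xi)M .
\]
Since $wv_3$ is odd and $P$ is symmetric,
\[
\int_\Omega wv_3\dd\sigma=\int_\Omega wv_3\,P\sigma\dd x+\int_\Omega(1-P)(wv_3)\dd\sigma .
\]
By \eqref{eq:Xi2}, the last term is at most $\frac18\|\nabla v\|_2^2+2\Xi M/N$.

To estimate the first term, let $\varphi:=\Delta^{-2}P\sigma$ and $f:=\nabla_h\varphi$. Then $v_3=\Delta_h\varphi$ and $\|\nabla v\|_2=\|\Delta f\|_2$. The functions $f$ and $\Delta f$ are odd and hence vanish on $\partial\Omega$. As $w$ depends only on $x_3$, integrations by parts give
\[
\int_\Omega wv_3\,P\sigma\dd x=-\int_\Omega wf\cdot\Delta^2f\dd x=-\int_\Omega\big(w\Delta f+2w'\partial_3f+w''f\big)\cdot\Delta f\dd x .
\]
In $\Omega$, we have $w\ge\frac23$ and $|w'|+|w''|\le C\beta$. Moreover, $\|f\|_{H^1(\Omega)}\le C\|\Delta f\|_{L^2(\Omega)}$. For small $\beta_0$, the right-hand side is therefore at most $-\frac12\|\Delta f\|_{L^2(\Omega)}^2=-\frac14\|\nabla v\|_2^2$.
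\end{proof}

\subsection{A priori estimates for long times}

In the rest of the paper, $\beta\le\beta_0$. We regard all time-dependent quantities as functions of $\theta:=\beta t$, and we write $\Xi(\theta):=\Xi(X(\theta))$.

\begin{proposition}\label{pro:aPriori}
There is an absolute constant $0<c_0\le\frac1{64}$ such that the following holds for $1\le\tau\le c_0M^2$. There is an event $\cG$ with $\IP(\cG)\ge1-Ce^{-M^3}$ on which
\begin{equation}\label{eq:aPriori}
\int_0^\tau(\Xi-C_0)_+\dd\theta\le1,\qquad\int_0^\tau\|\nabla v\|_2^2\dd\theta\le\frac{16M^3}N,\qquad\Xi(0),\,\Xi(\tau)\le C_0,
\end{equation}
and on which $X(\tau)$ satisfies \eqref{eq:sampling}.
\end{proposition}

\begin{proof}
Let $p:=M^3$. By \eqref{eq:Liouville}, for all $G\ge0$ and all $\theta$,
\begin{equation}\label{eq:transfer}
\IE\big[\mathbf 1_{H(\theta)\le p}\,G(X(\theta))\big]\le e^p\,\IE\big[G(X(0))\big],\qquad\IP(H(\theta)\le-p)\le e^{-p}.
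\end{equation}
Let
\[
I:=\int_0^\tau\mathbf 1_{H(\theta)\le p}\,(\Xi(\theta)-C_0)_+\dd\theta .
\]
By \eqref{eq:transfer} and \eqref{eq:XiTail}, $\IE I\le\tau e^{-2p}\le e^{-p}$. Hence $I\le1$ with probability at least $1-e^{-p}$.

Assume $I\le1$. If $H\le p$ on $[0,\theta]$ for some $\theta\le\tau$, then Lemmas \ref{lem:Liouville} and \ref{lem:production} yield
\begin{equation}\label{eq:bootstrap}
H(\theta)+\frac N8\int_0^\theta\|\nabla v\|_2^2\dd\theta'\le C_1M\big((1+C_0)\tau+1\big)\le C_1(2+C_0)c_0\,p\le\frac p2,
\end{equation}
provided $c_0$ is small. Since $H$ is continuous and $H(0)=0$, it never reaches the value $p$ on $[0,\tau]$. Thus \eqref{eq:bootstrap} holds for $\theta=\tau$, and $I\le1$ is the first estimate in \eqref{eq:aPriori}.

The second estimate follows from \eqref{eq:bootstrap} unless $H(\tau)\le-p$, which has probability at most $e^{-p}$. Finally, we decrease $c_0$ such that Lemma \ref{lem:sampling} applies. Then the remaining assertions follow from \eqref{eq:XiTail}, Lemma \ref{lem:sampling}, and \eqref{eq:transfer} with indicator functions $G$.
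\end{proof}

\section{Proof of the screening result}

In this section, $1\le\tau\le c_0M^2$ and $\ell=\tau^{-1/2}\le d\le1$. Recalling \eqref{eq:linear}, we set
\[
u^d:=(1-\chi(dD))u,\qquad u^{d,\lin}:=(1-\chi(dD))s_R(D)\sigma^\lin .
\]
We use the dyadic decomposition
\begin{equation}\label{eq:dyadic}
(1-\chi(dk))\chi(k/M)=\sum_\kappa(1-\chi(dk))\psi(k/\kappa).
\end{equation}
Here $\kappa$ runs over the numbers $2^{-j}M$, $j\ge0$, with $\kappa\ge\max\{1,1/(2d)\}$. The other dyadic terms vanish at all frequencies of $\IT$.

\subsection{Estimates for the linearized equation}

The damping in \eqref{eq:linear} degenerates for vertical wave vectors. The corresponding kernels are therefore stretched in the horizontal directions.

\begin{lemma}\label{lem:kernel}
Let $1\le\kappa\le M$, $\theta\ge0$ and $\omega:=(1+\theta/\kappa^2)^{1/2}$. Consider either
\[
n(k)=(1-\chi(dk))\psi(k/\kappa)s_R(k),\quad A=\kappa^{-2}\omega^{-1},\qquad\text{or}\qquad n(k)=\psi(k/\kappa),\quad A=1 .
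\]
Then the kernel $\phi$ of $n(D)e^{-\theta a(D)}$ satisfies
\[
\|\phi\|_1\le CA,\qquad\|\nabla\phi\|_1\le CA\kappa,\qquad\big\||y|\nabla\phi\big\|_1\le CA\min\{\omega,\kappa\}.
\]
\end{lemma}

\begin{proof}
We write $k=\kappa\xi$ and $\xi=(\zeta_h/\omega,\zeta_3)$. On the support of $n$, we have $\frac12\le|\xi|\le2$ and
\[
\theta a(k)=\frac\theta{\kappa^2+\theta}\,\frac{e^{-R^2\kappa^2|\xi|^2}}{|\xi|^4}\,|\zeta_h|^2,\qquad s(k)=\frac{(\xi_3\zeta_h,-\xi_h\cdot\zeta_h)}{\kappa^2\omega|\xi|^4}.
\]
Recall that $R\kappa\le1$, and note that the factor $1-\chi(d\kappa\xi)$ is constant on this support unless $d\kappa\le4$. Hence $G(\zeta):=A^{-1}n(k)e^{-\theta a(k)}$ ranges in a bounded subset of the Schwartz space. Indeed, its support is uniformly bounded if $\theta\le\kappa^2$, and otherwise it has uniform Gaussian decay in $\zeta_h$.

The kernel $\phi$ is the periodization of
\[
y\mapsto A\kappa^3\omega^{-2}(\mathcal F^{-1}G)(\kappa y_h/\omega,\kappa y_3).
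\]
This gives the first two estimates, and the third one with $\omega$ in place of the minimum. The third estimate with $\kappa$ follows from the second one because $|y|\le C$ on $\IT$.
\end{proof}

\begin{lemma}\label{lem:linear}
Assume that $\tau$ exceeds an absolute constant $\tau_0$. With probability at least $1-2e^{-c\sqrt\tau}$,
\begin{equation}\label{eq:linearVelocity}
c\sqrt{\ell/N}\le\|Pu^{d,\lin}\|_1\le C\sqrt{\ell/N}.
\end{equation}
If $\tau^{1/4}\le\kappa\le\sqrt\tau$, then with probability at least $1-2e^{-c\tau^{1/4}}$,
\begin{equation}\label{eq:linearDensity}
\|\psi(D/\kappa)\sigma^\lin\|_1\le C\Big(\frac{\kappa^5}{N\tau}\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier coefficients of $\sigma(0)$ are $\hat\sigma(k)=-2i\int_\Omega e^{-ik_h\cdot x_h}\sin(k_3x_3)\dd\sigma$. Thus $\IE|\hat\sigma(k)|^2\le4/N$ for all $k$, and $\IE|\hat\sigma(k)|^2\ge c/N$ if $k_h\ne0$ and $k_3\ne0$.

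Let $Z:=\|Pu^{d,\lin}\|_1$. Since $|k|^2|s_R|^2\le a\le|k|^{-2}$,
\[
\IE Z^2\le\frac CN\sum_{k\ne0}\frac{a(k)e^{-2\tau a(k)}}{|k|^2}\le\frac CN\sum_{k\ne0}\min\Big\{\frac1{\tau|k|^2},\frac1{|k|^4}\Big\}\le\frac{C\ell}N .
\]
For the lower bound, let $\kappa_0:=4\sqrt\tau$. On the support of $\psi(k/\kappa_0)$, we have $\chi(k/M)=1$, $\chi(dk)=0$ and $\tau a\le1$. Hence
\[
W:=\psi(D/\kappa_0)s_R(D)\sigma^\lin=\psi(D/\kappa_0)Pu^{d,\lin}
\]
satisfies $\|W\|_1\le CZ$. For $\tau\ge\tau_0$, there are at least $c\kappa_0^3$ frequencies with $k_3\ne0$, $|k_h|\ge|k|/2$ and $\psi(k/\kappa_0)\ge\frac12$. Therefore $\IE\|W\|_2^2\ge c/(N\kappa_0)$. For each $x$, the vector $W(x)$ is the mean of $N$ independent centered variables, which are bounded by $C\kappa_0$ and have second moments at most $C/\kappa_0$. Since $\kappa_0^3\le N$, this implies $\IE\|W\|_4^4\le C(N\kappa_0)^{-2}$. By H\"older's inequality,
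\[
C\,\IE Z\ge\IE\|W\|_1\ge\frac{(\IE\|W\|_2^2)^{3/2}}{(\IE\|W\|_4^4)^{1/2}}\ge c\sqrt{\ell/N}.
\]
By \eqref{eq:dyadic} and Lemma \ref{lem:kernel}, moving one particle changes $Z$ by at most
\[
\frac CN\sum_\kappa\frac1{\kappa\sqrt{\kappa^2+\tau}}\le\frac{C\ell}N .
\]
Thus \eqref{eq:linearVelocity} follows from \ref{it:McDiarmid}.

On the support of $\psi(k/\kappa)$, we have $a\ge c|k_h|^2/\kappa^4$. Hence, for $\kappa^4\ge\tau$,
\[
\IE\|\psi(D/\kappa)\sigma^\lin\|_2^2\le\frac{C\kappa}N\sum_{k_h}e^{-c\tau|k_h|^2/\kappa^4}\le\frac{C\kappa^5}{N\tau}.
\]
By Lemma \ref{lem:kernel}, moving one particle changes the left-hand side of \eqref{eq:linearDensity} by at most $C/N$. Since $\kappa^5/\tau\ge\tau^{1/4}$, we conclude again by \ref{it:McDiarmid}.
\end{proof}

\subsection{Error estimates for the velocity and the density}

Let $Y_\theta\colon\IT\to\IT$ be the flow of the coarse-grained velocity,
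\[
\partial_\theta Y_\theta=\beta^{-1}v(\theta)\circ Y_\theta,\qquad Y_0=\mathrm{id}.
\]
It preserves the Lebesgue measure, and hence all $L^q$-norms.

\begin{proposition}\label{pro:error}
On the event $\cG$ from Proposition \ref{pro:aPriori},
\begin{equation}\label{eq:errorVelocity}
\big\|u^d(\tau)\circ Y_\tau-Pu^{d,\lin}\big\|_1\le\frac C{\sqrt{NM}}\Big(1+\frac{M^{5/2}}{\beta\sqrt N}\min\big\{(dM)^2,M\log^{3/2}M\big\}\Big),
\end{equation}
and for all $1\le\kappa\le M$,
\begin{equation}\label{eq:errorDensity}
\big\|(\psi(D/\kappa)\sigma(\tau))\circ Y_\tau-\psi(D/\kappa)\sigma^\lin\big\|_1\le\frac{CM^5}{\beta N\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
We first estimate the part of the flux $J$ that is not carried by $v$. Let
\[
J':=\chi(D/2M)(J-v\sigma).
\]
For a continuous vector field $\Psi_0$, let $\Psi:=(\chi(D/2M)\Psi_0)^\sharp$. This is a trigonometric polynomial of degree at most $4M$ with $\|\Psi\|_\infty\le C\|\Psi_0\|_\infty$. By the definition of $J$ and the symmetry $v(\bar x)=\overline{v(x)}$,
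\[
\langle J',\Psi_0\rangle=\frac1N\cU[\Psi\cdot K^>]-\frac1{N^2}\sum_i\Psi(X_i)\cdot K^<(X_i,X_i).
\]
Thus \eqref{eq:kernels} and \eqref{eq:Xi3} imply
\begin{equation}\label{eq:flux}
\|J'\|_1\le C(1+\Xi)\frac MN .
\end{equation}

Let $n$ be one of the symbols in Lemma \ref{lem:kernel}, and let $\phi_\theta$ be the kernel of $n(D)e^{-(\tau-\theta)a(D)}$. We argue separately for each of its components. The kernel has degree at most $2M$, and $\partial_\theta\phi_\theta=a(D)\phi_\theta$. By Lemma \ref{lem:equation},
\[
\partial_\theta\big[(\phi_\theta*\sigma)\circ Y_\theta\big]=\frac1\beta\big[Q-\dv(\phi_\theta*J')\big]\circ Y_\theta,
\]
where
\[
Q(x):=\int_\IT\nabla\phi_\theta(x-y)\cdot(v(x)-v(y))\dd\sigma(y).
\]
The integrand has degree at most $4M$ in $y$, so we may replace $\sigma$ by $\chi(D/4M)\sigma$. Using $\|v-v(\cdot-y)\|_2\le|y|\,\|\nabla v\|_2$ and \eqref{eq:XiConsequence}, we obtain
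\[
\|Q\|_1\le Cb_1\|\nabla v\|_2\sqrt{\Xi M^3/N},\qquad b_1(\theta):=\big\||y|\nabla\phi_\theta\big\|_1 .
\]
Similarly, $\|\dv(\phi_\theta*J')\|_1\le Cb_2\|J'\|_1$ with $b_2(\theta):=\|\nabla\phi_\theta\|_1$.

We integrate in $\theta$ and use $\Xi\le C_0+(\Xi-C_0)_+$. By \eqref{eq:aPriori}, \eqref{eq:flux} and the Cauchy--Schwarz inequality,
\begin{multline}\label{eq:Duhamel}
\big\|(n(D)\sigma(\tau))\circ Y_\tau-n(D)\sigma^\lin\big\|_1\\
\le\frac{CM^3}{\beta N}\big(\|b_1\|_{L^2(0,\tau)}+\|b_1\|_{L^\infty(0,\tau)}\big)+\frac{CM}{\beta N}\big(\|b_2\|_{L^1(0,\tau)}+\|b_2\|_{L^\infty(0,\tau)}\big).
\end{multline}

For $n=\psi(\cdot/\kappa)$, Lemma \ref{lem:kernel} gives $b_1\le CM/\kappa$ and $b_2\le C\kappa$. Since $\tau\le M^2$ and $\kappa\le M$, this proves \eqref{eq:errorDensity}.

For the other symbol, Lemma \ref{lem:kernel} gives
\[
b_1\le C\min\big\{\kappa^{-2},(1+\tau-\theta)^{-1/2}\big\},\qquad b_2\le C(1+\tau-\theta)^{-1/2}.
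\]
The right-hand side of \eqref{eq:Duhamel} is then at most
\[
\frac{CM^2}{\beta N}\min\big\{(M/\kappa)^2,M\sqrt{\log M}\big\}.
\]
We sum over the values of $\kappa$ in \eqref{eq:dyadic}. They satisfy $\kappa\ge1/(2d)$, and there are at most $C\log M$ of them. This proves \eqref{eq:errorVelocity} with $Pu^d(\tau)$ in place of $u^d(\tau)$. Finally, $\|(1-P)u^d(\tau)\|_1\le C(NM)^{-1/2}$ by \eqref{eq:XiConsequence} and \eqref{eq:aPriori}.
\end{proof}

\subsection{Screening of the particle velocities}

It remains to choose $M$. The error in \eqref{eq:errorVelocity} is small compared to the signal in \eqref{eq:linearVelocity} once $M$ is a large multiple of $\sqrt\tau$.

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $\tau\ge\tau_0$, since otherwise the assertion is void for large $C$. Let $M:=\Lambda\sqrt\tau$, where $\Lambda\ge c_0^{-1/2}$ is an absolute constant to be chosen. None of the constants in Section 3 and in Sections 4.1 and 4.2 depends on $\Lambda$. If the constant $c$ in the hypotheses is small in terms of $\Lambda$, then $M^5\le NR$. Hence Proposition \ref{pro:aPriori} applies, and we work on the event $\cG$.

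We prove (i). Decreasing $c$ further, \eqref{eq:range} ensures that the bracket in \eqref{eq:errorVelocity} is at most $2$. At the time $\tau$, let
\[
f:=v-\chi(dD)u .
\]
Since $1/d\le M$, we have $f\in\mathcal E$. Moreover, $f-u^d=v-u$. Since $Y_\tau$ preserves the $L^1$-norm, \eqref{eq:XiConsequence} and \eqref{eq:errorVelocity} yield
\[
\big|\,\|f\|_1-\|Pu^{d,\lin}\|_1\big|\le\frac C{\sqrt{NM}} .
\]
By \eqref{eq:particles}, with the dot denoting the derivative with respect to $t$,
\[
\dot X_i-(\chi(dD)u)(X_i)=f(X_i)+V_i^>-\frac1NK^<(X_i,X_i).
\]
The last term is bounded by $CM/N\le C(NM)^{-1/2}$. Thus \eqref{eq:sampling} implies
\[
c\|Pu^{d,\lin}\|_1-\frac C{\sqrt{NM}}\le\cV_d\le C\|Pu^{d,\lin}\|_1+\frac C{\sqrt{NM}} .
\]
We have $(NM)^{-1/2}=\Lambda^{-1/2}\sqrt{\ell/N}$. For sufficiently large $\Lambda$, assertion (i) therefore follows from \eqref{eq:linearVelocity}.

To prove (ii), let $\kappa:=1/d$, so that $\tau^{1/4}\le\kappa\le\sqrt\tau$. The hypothesis reads $\tau^6\le\beta^2N\kappa^7$. Hence the right-hand side of \eqref{eq:errorDensity} is at most
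\[
\frac{C\tau^{5/2}}{\beta N\kappa}\le C\Big(\frac{\kappa^5}{N\tau}\Big)^{1/2}=C\,\frac\ell d\,\frac1{\sqrt{Nd^3}} .
\]
Together with \eqref{eq:linearDensity}, this gives (ii). In both cases, the excluded events have total probability at most $C\exp(-c\tau^{1/4})$.
\end{proof}

\end{document}
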